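\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bW}{{\mathbb W}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\uT}{\underline{T}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sbm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
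\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Characteristic Pairs for Commuting Contractions]{Characteristic Pairs, Admissibility and Isometric Lifts for Commuting Contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ball and Sau classified commuting contractions $T_1,\dots,T_d$ with completely nonunitary product $T$ by a characteristic triple $(\bG,\bW,\Theta_T)$. We sharpen this classification in three ways. First, the component $\bW$ can be discarded exactly when $T$ has no backward shift as a direct summand, and it can always be replaced by constant operators on a defect space. Second, we determine which data occur. Apart from a norm bound, the conditions are a linear equation for $\Theta_T$ and finitely many algebraic identities which involve $\Theta_T$ only through its first two Taylor coefficients. Third, the fundamental operators $\bG$ alone decide whether the tuple has a unitary dilation, and they parametrize its minimal isometric lifts. For strict contractions they are a complete unitary invariant. As an application, commuting contractions have a unitary dilation whenever $I-TT^*$ has rank at most $2$, and satisfy von Neumann's inequality whenever this rank is at most $3$. Both bounds are best possible.
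\end{abstract}
\maketitle

\section{Introduction}

The model theory of Sz.-Nagy and Foias \cite{NF} answers two questions about a completely nonunitary (c.n.u.) contraction $T$. It supplies a complete unitary invariant, the characteristic function
$$
\Theta_T(z)=\big(-T+zD_{T^*}(I-zT^*)^{-1}D_T\big)\big|_{\cD_T}\colon \cD_T\to\cD_{T^*},
$$
where $D_T=(I-T^*T)^{1/2}$ and $\cD_T=\overline{\Ran}\,D_T$. It also says which values the invariant takes: up to coincidence, every purely contractive analytic function occurs.

For commuting contractions $\uT=(T_1,\dots,T_d)$, $d\ge2$, dilation theory is a less direct guide. Commuting isometric lifts exist for $d=2$ \cite{Ando} but are not unique, and for $d\ge3$ they need not exist \cite{Parrott}. Berger, Coburn and Lebow \cite{BCL} modeled commuting isometries by regarding them as a factorization of their product $T=T_1\cdots T_d$. Das, Sarkar and Sarkar \cite{DSS} and Sau \cite{Sau} took the same approach to contractive pairs with $T^{*n}\to0$ strongly. Ball and Sau treated all pairs with c.n.u.\ product in \cite{BS1}, and continued with $d$-tuples in \cite{BS2} and the monograph \cite{BS3}.

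To state their theorem, put $T_J=\prod_{j\in J}T_j$ for $J\subset[d]:=\{1,\dots,d\}$, let $J'$ be the complement of $J$, and write $j$, $j'$ for $\{j\}$, $\{j\}'$. The {\em fundamental operators}, a notion originating in \cite{BPS,Bh}, are the unique $F_J\in\cB(\cD_T)$ and $G_J\in\cB(\cD_{T^*})$ with
\begin{equation}\label{fund}
T_J-T_{J'}^*T=D_TF_JD_T,\qquad T_J^*-T_{J'}T^*=D_{T^*}G_JD_{T^*}.
\end{equation}
We set $\bF=(F_j,F_{j'})_{j=1}^d$, $\bG=(G_j,G_{j'})_{j=1}^d$, and
\begin{equation}\label{pencils}
\varphi_J(z)=F_J+zF_{J'}^*,\qquad \psi_J(z)=G_J^*+zG_{J'}.
\end{equation}
Ball and Sau construct, from the strong limit of $T^nT^{*n}$, commuting unitaries $\bW=(W_1,\dots,W_d)$ on the residual part of the minimal isometric lift of $T$. The main theorem of \cite{BS1}, extended to all $d$ in \cite{BS2}, is as follows: {\em if $T$ is c.n.u., then $\uT$ is modeled by the compressions of the operators $M_{\psi_j}\oplus W_j$ to the model space of $T$, and $(\bG,\bW,\Theta_T)$ is a complete unitary invariant.}

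The second of the two classical questions has had a less satisfactory answer. A triple is called {\em admissible} in \cite{BS1} if the operators $M_{\psi_j}\oplus W_j$ are contractions, the model space is coinvariant for them, and their compressions commute and have the right product. These conditions amount to asking that the model work, and the introduction to \cite{BS3} describes them as less tractable than the classical one. Our main results are the following, for every $d\ge2$ and c.n.u.\ $T$.

\smallskip
\noindent{\bf (I)} {\em The pair $(\bG,\Theta_T)$ classifies the commuting contractive factorizations of $T$ if and only if $T$ has no backward shift as a direct summand. In all cases $(\bF,\bG,\Theta_T)$ is a complete invariant, and $W_j$ is multiplication by $\varphi_j$} (Theorems \ref{T:model} and \ref{T:inv}).

\smallskip
\noindent{\bf (II)} {\em Admissibility is equivalent to contractivity of the pencils $\psi_j$, the linear equations $\psi_J\Theta=\Theta\varphi_J$, and finitely many explicit polynomial identities in $F_J$, $G_J$, $\Theta(0)$, $\Theta'(0)$ and their adjoints} (Theorem \ref{T:model}).

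\smallskip
\noindent{\bf (III)} {\em The minimal commuting isometric lifts of $\uT$ are parametrized by a set which is defined in terms of $\bG$ alone. In particular $\bG$ decides whether $\uT$ has a unitary dilation. Among tuples of strict contractions, $\bG$ is a complete invariant} (Theorems \ref{T:lifts} and \ref{T:strict}).

\smallskip
Let us compare these with earlier work. Completeness of $(\bG,\Theta_T)$ was known when $T^{*n}\to0$, where $\bW$ acts on the zero space \cite{Sau,BS2}. Bisai and Pal \cite{BP} obtained a complete invariant built from fundamental operators and the characteristic function for c.n.u.\ $\Gamma_n$-contractions, under a double commutativity hypothesis. The necessity of $\psi_J\Theta=\Theta\varphi_J$ is due to Bhattacharyya, Lata and Sau \cite{BLS}. For $\Gamma$-contractions they also proved a converse when $T^{*n}\to0$, and partial results in the c.n.u.\ case which relate the residual operator to a linear pencil. The new point in (II) is that the nonlinear requirements, commutativity and the value of the product, depend on only two Taylor coefficients of $\Theta$.

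As for (III), the minimal lifts of a pair are classified in \cite{BS3} by Type I And\^o tuples, which are defined by equations involving $T_1$ and $T_2$ themselves. We follow that scheme, and show that those equations are equivalent to an outerness condition in which only $\bG$ appears. Pal and Sahasrabuddhe \cite{PS} characterized the tuples having a commuting isometric lift on the minimal lift space of $T$. Our criterion places no restriction on the space.

It follows from (III) that the dilation problem for a tuple with $\rank(I-TT^*)<\infty$ reduces to one for matrices. We use this to extend Drury's dilation theorem for $2\times2$ matrices \cite{Drury}, and the von Neumann inequality for $3\times3$ matrices of Knese and Kosi\'nski \cite{Knese,Kos}, to all tuples with $\rank(I-TT^*)\le2$ and $\le3$ respectively. Unlike the finite-rank results in \cite{BDS}, this requires no positivity hypothesis.

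Section \ref{S:model} recalls the Sz.-Nagy--Foias model and proves the vanishing criterion on which the rest depends. Section \ref{S:char} contains (I), (II) and examples, Section \ref{S:lifts} contains (III), and Section \ref{S:finite} treats finite defect. All Hilbert spaces are separable. The letter $z$ denotes a point of the disk $\bD$, and $\zeta$ a point of the circle $\bT$.

\section{The functional model and its polynomial multipliers}\label{S:model}

\subsection{The Sz.-Nagy--Foias model}
Let $\Theta\colon\bD\to\cB(\cD,\cD_*)$ be a contractive analytic function which is {\em purely contractive}: $\|\Theta(0)\xi\|<\|\xi\|$ for $\xi\ne0$. Put $\Delta=(I-\Theta^*\Theta)^{1/2}$ on $\bT$ and $\cR=\overline{\Delta L^2(\cD)}$. Let $U$ be multiplication by $\zeta$ on $L^2(\cD_*)\oplus\cR$. Define isometries from $L^2(\cD_*)$ and $L^2(\cD)$ into this space by $\pi_*f=f\oplus0$ and $\pi g=\Theta g\oplus\Delta g$, and set
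$$
\cK=H^2(\cD_*)\oplus\cR,\qquad \cQ=\pi H^2(\cD),\qquad \cH=\cK\ominus\cQ,\qquad T=T_\Theta=P_\cH U|_\cH .
$$
By \cite[Chapter VI]{NF}, $T_\Theta$ is c.n.u., and every c.n.u.\ contraction is unitarily equivalent to the model built from its characteristic function. We write $h\in\cH$ as $h=\cO h\oplus\rho h$, with $\cO h=\pi_*^*h\in H^2(\cD_*)$ and $\rho h\in\cR$.

Let $\cP_n$ denote the polynomials of degree less than $n$ in a vector-valued $H^2$. For a bounded analytic operator function $X$, let $X_{[n]}$ be the compression of $M_X$ to the spaces $\cP_n$. The map $X\mapsto X_{[n]}$ is multiplicative, and
$$
X_{[1]}=X(0),\qquad X_{[2]}=\begin{bmatrix}X(0)&0\\X'(0)&X(0)\end{bmatrix}.
$$
For $h\in\cH$ we have $\pi^*h\perp H^2(\cD)$. So, with $P_+$ the Riesz projection,
$$
C_nh=P_+\zeta^n\pi^*h,\qquad C_{*n}h=P_{\cP_n}\cO h
$$
define operators from $\cH$ to $\cP_n(\cD)$ and $\cP_n(\cD_*)$. Projecting onto $\cQ$ and onto $\cK^\perp$ gives
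\begin{equation}\label{Un}
U^nh=T^nh+\pi C_nh,\qquad U^{*n}h=T^{*n}h+\pi_*\zeta^{-n}C_{*n}h .
\end{equation}
We also have
\begin{equation}\label{gram}
C_nC_n^*=N_n:=I-\Theta_{[n]}^*\Theta_{[n]},\qquad C_{*n}C_{*n}^*=N_{*n}:=I-\Theta_{[n]}\Theta_{[n]}^* .
\end{equation}
Indeed, $C_n^*x=P_\cH\pi\zeta^{-n}x$, where $\pi\zeta^{-n}x$ is orthogonal to $\cQ$ and its projection onto $\cK^\perp$ has norm $\|\Theta_{[n]}x\|$. Likewise $C_{*n}^*y=P_\cH\pi_*y$, where $\pi_*y$ lies in $\cK$ and its projection onto $\cQ$ has norm $\|P_+\Theta^*y\|=\|\Theta_{[n]}^*y\|$.

By \eqref{Un}, $\|C_1h\|=\|D_Th\|$ and $\|C_{*1}h\|=\|D_{T^*}h\|$. By \eqref{gram} and pure contractivity, $C_1$ and $C_{*1}$ have dense range. We therefore {\em identify $\cD_T$ with $\cD$ and $\cD_{T^*}$ with $\cD_*$, so that $D_T=C_1$ and $D_{T^*}=C_{*1}$}. Applying $\pi_*^*$ to \eqref{Un} now gives
$$
(\cO h)(z)=D_{T^*}(I-zT^*)^{-1}h,\qquad \Theta(z)D_T=D_{T^*}(I-zT^*)^{-1}(z-T).
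$$
Since $\Theta_T$ satisfies the last identity too, $\Theta_T=\Theta$ under our identification. Finally, \eqref{Un} shows that $\cK=\bigvee_{n\ge0}U^n\cH$ and $\rho T^*=\bar\zeta\rho$. Hence
\begin{equation}\label{dense}
\text{the manifolds $\zeta^n\rho\cH$ increase with $n$, and their union is dense in $\cR$.}
\end{equation}

\subsection{Polynomial multipliers}

\begin{definition}
An {\em $n$-pair} for $\Theta$ consists of polynomials $p$, $q$ of degree at most $n$, with coefficients in $\cB(\cD)$ and $\cB(\cD_*)$ respectively, such that $q\Theta=\Theta p$ and $q^*\Theta=\Theta p^*$ a.e.\ on $\bT$. Its {\em reflection} is the $n$-pair given on $\bT$ by $p^\sharp=\zeta^np^*$, $q^\sharp=\zeta^nq^*$.
\end{definition}

For an $n$-pair we have $p\Theta^*\Theta=\Theta^*q\Theta=\Theta^*\Theta p$. Thus $p$ and $p^*$ commute with $\Delta$, and $\cR$ reduces $M_p$. The operator $R=M_q\oplus M_p|_\cR$ on $L^2(\cD_*)\oplus\cR$ commutes with $U$ and satisfies $R\pi=\pi M_p$, so it leaves $\cK$ and $\cQ$ invariant. Consequently
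$$
A(p,q):=P_\cH R|_\cH
$$
is linear and multiplicative in $(p,q)$, and commutes with $T=A(z,z)$. We need to know when it vanishes.

\begin{lemma}\label{L:zero}
Let $T$ be c.n.u.\ and $n\ge1$. If $X$ commutes with $T$ and
$$X=Y^*T^n=T^nY^*,\qquad Y=X^*T^n=T^nX^*,$$
then $X=Y=0$.
\end{lemma}

\begin{proof}
We have $T^{*n}X=Y^*=XT^{*n}$, and therefore $X=T^{*n}T^nX=T^nT^{*n}X$. So $\overline{\Ran}\,X$ reduces $T^n$ to a unitary operator. Every $x$ in this space satisfies $\|T^kx\|=\|T^{*k}x\|=\|x\|$ for all $k$, so it lies in the unitary part of $T$. Thus $X=0$, and then $Y=0$.
\end{proof}

\begin{proposition}\label{P:jet}
Let $(p,q)$ be an $n$-pair, $n\ge1$, and put $A=A(p,q)$, $A^\sharp=A(p^\sharp,q^\sharp)$. Then
\begin{equation}\label{jet}
A-A^{\sharp*}T^n=C_n^*\,p_{[n]}\,C_n,\qquad A-T^nA^{\sharp*}=C_{*n}^*\,q_{[n]}\,C_{*n}.
\end{equation}
We have $A=A^\sharp=0$ if and only if the identities
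\begin{equation}\label{null}
N_n\,p_{[n]}\,N_n=0,\qquad N_{*n}\,q_{[n]}\,N_{*n}=0
\end{equation}
hold both for $(p,q)$ and for its reflection. In that case $M_p|_\cR=0$.
\end{proposition}

\begin{proof}
The operator attached to the reflection is $R^\sharp=R^*U^n$. For $h,k\in\cH$, the first formula in \eqref{Un} gives
\begin{align*}
\langle Ah,k\rangle=\langle U^nh,R^\sharp k\rangle
&=\langle T^nh,A^\sharp k\rangle+\langle R\pi C_nh,U^nk\rangle\\
&=\langle T^nh,A^\sharp k\rangle+\langle pC_nh,\zeta^n\pi^*k\rangle .
\end{align*}
Since $pC_nh$ is analytic, the last term equals $\langle p_{[n]}C_nh,C_nk\rangle$. The second formula in \eqref{Un} gives
$$
\langle Ah,k\rangle=\langle R^{\sharp*}h,U^{*n}k\rangle=\langle A^{\sharp*}h,T^{*n}k\rangle+\langle q\,\cO h,C_{*n}k\rangle ,
$$
and the last term equals $\langle q_{[n]}C_{*n}h,C_{*n}k\rangle$. This proves \eqref{jet}.

By \eqref{gram}, the ranges of $C_n$ and $N_n$ have the same closure, as do those of $C_{*n}$ and $N_{*n}$. Hence \eqref{null} says exactly that $A=A^{\sharp*}T^n=T^nA^{\sharp*}$, and the criterion follows from Lemma \ref{L:zero}. Finally, if $A=0$ then $R\cK\subset\cQ$. So $R\cR=U^mR\cR\subset U^m\cQ$ for every $m\ge0$, and these spaces intersect in $\{0\}$.
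\end{proof}

\section{Admissible data and characteristic pairs}\label{S:char}

By a {\em factorization} of $T$ we shall mean a $d$-tuple of commuting contractions with product $T$.

\subsection{Fundamental operators}
The next lemma is known \cite{BPS,Bh,BLS,BS2}. We include a short proof, since formula \eqref{halmos} is needed later.

\begin{lemma}\label{L:fund}
For every factorization of a contraction $T$, the equations \eqref{fund} have unique solutions. The pencils \eqref{pencils} are contractive on $\overline{\bD}$, and $\psi_J\Theta_T=\Theta_T\varphi_J$.
\end{lemma}

\begin{proof}
The formulas $\alpha_JD_Th=D_{T_J}h$ and $\beta_JD_Th=D_{T_{J'}}T_Jh$ define an isometry $\sbm{\alpha_J\\ \beta_J}$ on $\cD_T$. Since $T_J-T_{J'}^*T=D_{T_{J'}}^2T_J$, the operator $F_J=\alpha_{J'}^*\beta_J$ solves the first equation. It is the only solution, because $\Ran D_T$ is dense in $\cD_T$. Moreover
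\begin{equation}\label{halmos}
\varphi_J(z)=\begin{bmatrix}\alpha_{J'}\\ \beta_{J'}\end{bmatrix}^*\begin{bmatrix}\beta_J\\ z\alpha_J\end{bmatrix}
\end{equation}
is contractive. The same argument for the adjoint tuple gives $G_J$ and the contractivity of $\psi_J(\bar z)^*$.

Put $r=(I-zT^*)^{-1}$. Then $\Theta_TD_T=D_{T^*}r(z-T)$ and $D_{T^*}\Theta_T=(z-T)rD_T$, while \eqref{fund} gives
$$
D_T\varphi_JD_T=r^{-1}T_J+T_{J'}^*(z-T),\qquad D_{T^*}\psi_JD_{T^*}=T_Jr^{-1}+(z-T)T_{J'}^* .
$$
So $D_{T^*}\Theta_T\varphi_JD_T$ and $D_{T^*}\psi_J\Theta_TD_T$ both equal $(z-T)T_J+(z-T)rT_{J'}^*(z-T)$.
\end{proof}

\subsection{Admissibility and the functional model}
Let $\Theta$ be purely contractive. Let $F_J\in\cB(\cD)$ and $G_J\in\cB(\cD_*)$, $J\subset[d]$, be arbitrary apart from the normalization
$$F_\emptyset=I,\qquad G_\emptyset=I,\qquad F_{[d]}=0,\qquad G_{[d]}=0,$$
which \eqref{fund} forces. Define $\varphi_J$, $\psi_J$ by \eqref{pencils}. For $J,L\subset[d]$ put
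$$
p_{JL}=\varphi_J\varphi_L-\varphi_{J\cup L}\varphi_{J\cap L},\qquad q_{JL}=\psi_J\psi_L-\psi_{J\cup L}\psi_{J\cap L}.
$$
We abbreviate $N=N_2$ and $N_*=N_{*2}$. These two operators depend only on $\Theta(0)$ and $\Theta'(0)$.

\begin{thm}\label{T:model}
The operators $F_J$, $G_J$ are the fundamental operators of a factorization $\uT$ of $T_\Theta$ if and only if
\begin{enumerate}
\item[(A1)] $\|\psi_j(\zeta)\|\le1$ for $\zeta\in\bT$ and $j=1,\dots,d$;
\item[(A2)] $\psi_J\Theta=\Theta\varphi_J$ for all $J$;
\item[(A3)] $N\,(p_{JL})_{[2]}\,N=0$ and $N_*\,(q_{JL})_{[2]}\,N_*=0$ for all $J,L$.
\end{enumerate}
In that case $\uT$ is unique. The operators $W_j=M_{\varphi_j}|_\cR$ are commuting unitaries with product $M_\zeta$, and with $W_J=\prod_{j\in J}W_j$ we have
\begin{equation}\label{model}
\cO T_J^*=M_{\psi_J}^*\cO,\qquad \rho T_J^*=W_J^*\rho ,
\end{equation}
where $M_{\psi_J}$ acts on $H^2(\cD_*)$.
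\end{thm}

\begin{proof}
Assume (A2). On $\bT$ we have $\varphi_{J'}=\zeta\varphi_J^*$ and $\psi_{J'}=\zeta\psi_J^*$. So $(\varphi_J,\psi_J)$ is a $1$-pair with reflection $(\varphi_{J'},\psi_{J'})$. Put $A_J=A(\varphi_J,\psi_J)$; in particular $A_\emptyset=I$ and $A_{[d]}=T$. Formula \eqref{jet} with $n=1$ reads
\begin{equation}\label{Afund}
A_J-A_{J'}^*T=D_TF_JD_T,\qquad A_J-TA_{J'}^*=D_{T^*}G_J^*D_{T^*}.
\end{equation}
Next, $(p_{JL},q_{JL})$ is a $2$-pair with reflection $(p_{L'J'},q_{L'J'})$. By Proposition \ref{P:jet} with $n=2$, condition (A3) is therefore equivalent to
\begin{equation}\label{mult}
A_JA_L=A_{J\cup L}A_{J\cap L}\quad\text{for all }J,L .
\end{equation}

Suppose that the data come from a factorization $\uT$. Then (A1) and (A2) hold by Lemma \ref{L:fund}. The operators $X_J=T_J-A_J$ commute with $T$. Comparing \eqref{fund} with \eqref{Afund} gives $X_J=X_{J'}^*T=TX_{J'}^*$ for all $J$. By Lemma \ref{L:zero}, $T_J=A_J$. This proves uniqueness, and it proves \eqref{mult}, hence (A3).

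Conversely, assume (A1)--(A3). By \eqref{mult} the $A_j$ commute and $A_J=\prod_{j\in J}A_j$. By the last assertion of Proposition \ref{P:jet}, the operators $W_J:=M_{\varphi_J}|_\cR$ satisfy the same relations. In particular $W_JW_{J'}=W_{J'}W_J=M_\zeta$. As $W_{J'}=M_\zeta W_J^*$, each $W_J$ is unitary. Since $\cQ$ is invariant for the operator $M_{\psi_J}\oplus W_J$ on $\cK$,
$$A_J^*=(M_{\psi_J}\oplus W_J)^*|_\cH .$$
Hence the $A_j$ are contractions by (A1), and they form a factorization which satisfies \eqref{model}. By \eqref{Afund} it has the prescribed fundamental operators.
\end{proof}

By \eqref{dense}, at most one unitary $W_j$ commuting with $M_\zeta$ satisfies $\rho T_j^*=W_j^*\rho$. So our $W_j$ are those of \cite{BS1,BS2}. It is shown in \cite[Section 4.3]{BS1} that the admissible triples with purely contractive $\Theta$ are exactly the characteristic triples, up to coincidence. For $d=2$ the polynomials $p_{JL}$, $q_{JL}$ vanish identically unless $J$ and $L$ are the two singletons. We obtain the following description.

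\begin{corollary}
Let $d=2$ and let $\Theta$ be purely contractive. A triple $((G_1,G_2),(W_1,W_2),\Theta)$ is admissible if and only if $\|G_1^*+\zeta G_2\|\le1$ on $\bT$ and there are $F_1,F_2\in\cB(\cD)$ such that, for $(i,j)=(1,2)$ and $(2,1)$,
\begin{gather*}
(G_i^*+zG_j)\Theta(z)=\Theta(z)(F_i+zF_j^*),\qquad W_i=M_{F_i+\zeta F_j^*}|_\cR,\\
N\begin{bmatrix}F_iF_j&0\\F_iF_i^*+F_j^*F_j-I&F_iF_j\end{bmatrix}N=0,\\
N_*\begin{bmatrix}G_i^*G_j^*&0\\G_i^*G_i+G_jG_j^*-I&G_i^*G_j^*\end{bmatrix}N_*=0 .
\end{gather*}
\end{corollary}

\begin{remark}
Once the constant data are fixed, the remaining freedom is linear. If (A1)--(A3) hold for $\Theta$, they hold for every contractive function $\Theta+z^2\Xi$ in which $\Xi$ is a bounded analytic solution of $\psi_J\Xi=\Xi\varphi_J$, $J\subset[d]$. All solutions with the same first two Taylor coefficients arise in this way.
\end{remark}

\subsection{The characteristic pair as a complete unitary invariant}
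We call $(\bG,\Theta_T)$ the {\em characteristic pair} of $\uT$. Pairs $(\bG,\Theta)$ and $(\widetilde\bG,\widetilde\Theta)$ {\em coincide} if there are unitaries $u\colon\cD\to\widetilde\cD$ and $u_*\colon\cD_*\to\widetilde\cD_*$ with $u_*\Theta=\widetilde\Theta u$ and $u_*\bG u_*^*=\widetilde\bG$. For coincidence of triples $(\bF,\bG,\Theta)$ we require also $u\bF u^*=\widetilde\bF$.

\begin{thm}\label{T:inv}
Two commuting contractive $d$-tuples with c.n.u.\ products are unitarily equivalent if and only if their triples $(\bF,\bG,\Theta_T)$ coincide. Moreover, for a c.n.u.\ contraction $T$ the following are equivalent.
\begin{enumerate}
\item[(a)] $T$ has no backward shift as a direct summand.
\item[(b)] The space $\cD_0=\bigcap_{z\in\bD}\ker\Theta_T(z)$ is zero.
\item[(c)] Factorizations of $T$ with the same $\bG$ are equal.
\item[(d)] A factorization of $T$ is unitarily equivalent to another commuting contractive tuple with c.n.u.\ product if and only if their characteristic pairs coincide.
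\end{enumerate}
When these hold, $\bF$, and with it $\bW$, is determined by
\begin{equation}\label{recover}
\Theta(z)F_J\Theta(w)^*=\frac{\psi_J(z)\Theta(z)\Theta(w)^*-z\,\Theta(z)\Theta(w)^*\psi_{J'}(w)^*}{1-z\bar w},
\end{equation}
where $\Theta=\Theta_T$ and $z,w\in\bD$.
\end{thm}

\begin{proof}
A unitary equivalence of tuples restricts to unitaries of the defect spaces, and by uniqueness in \eqref{fund} these implement coincidence of all the data. In the other direction, suppose $u_*\Theta=\widetilde\Theta u$. Then $u_*\oplus u$, acting pointwise, carries one model space onto the other and intertwines the model operators. On the defect spaces it induces $u$ and $u_*$. So two tuples with coinciding data may be taken to be factorizations of the same $T_\Theta$ with equal data. The first assertion follows, since $T_j=A(\varphi_j,\psi_j)$ depends only on $\bF$ and $\bG$. The implication (c)$\Rightarrow$(d) follows as well.

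(a)$\Rightarrow$(b). If $\cD_0\ne\{0\}$, then $\Theta$ has the zero function from $\cD_0$ to $\{0\}$ as a direct summand. The corresponding summand of $T_\Theta$ is the compression of $M_\zeta$ to $L^2(\cD_0)\ominus H^2(\cD_0)$, which is a backward shift.

(b)$\Rightarrow$(c). We have $\varphi_J(z)-z\varphi_{J'}(w)^*=(1-z\bar w)F_J$. Multiplying by $\Theta(z)$ on the left and by $\Theta(w)^*$ on the right and using (A2), we get \eqref{recover}. By (b) the ranges of the operators $\Theta(w)^*$ span $\cD$. Hence $\bG$ determines $\bF$, and so it determines the factorization.

(d)$\Rightarrow$(a). Suppose $T=B\oplus S$ with $B$ a backward shift on a nonzero space. For $\omega=\pm1$ consider the factorization
$$(\omega I\oplus I,\ \omega B\oplus S,\ I,\dots,I).$$
Since $BB^*=I$, each $T_J^*-T_{J'}T^*$ vanishes on the first summand. So $\bG$ does not depend on $\omega$. But the first entry is the identity only for $\omega=1$, so the two tuples are not unitarily equivalent.
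\end{proof}

\subsection{Concrete examples}
In both examples $d=2$.

\begin{example}
Let $\Theta=\theta$ be scalar, purely contractive and nonzero. Then (A2) says $\varphi_J=\psi_J$, and
$$\det N=\det N_*=(1-|\theta(0)|^2)^2-|\theta'(0)|^2 .$$
By the Schwarz--Pick lemma this vanishes only for automorphisms of $\bD$. For any other $\theta$, inner or not, (A3) says $G_1G_2=0$ and $|G_1|^2+|G_2|^2=1$. The only factorizations are then $(\omega I,\bar\omega T)$ and $(\bar\omega T,\omega I)$ with $|\omega|=1$; compare the Blaschke products in \cite[Section 4.4]{BS1}.

The data $F_1=G_1=\frac12$, $F_2=G_2=0$ occur with $\theta=z$, for the pair $(\frac12,0)$ on $\bC$. They do not occur with $\theta=z^2$. So (A3) cannot be replaced by a condition that depends on $\Theta$ only through $\Theta(0)$.
\end{example}

\begin{example}
Condition (a) of Theorem \ref{T:inv} concerns summands of $T$, and it is not enough to exclude those which reduce the whole tuple. Let $g,t>0$ with $g^2+2t^2=1$, let $|\omega|=1$, and put
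$$
\Theta(z)=\tfrac1{\sqrt2}\begin{bmatrix}0&-z&1\end{bmatrix},\qquad \psi_1=g,\qquad
\varphi_1(z)=\begin{bmatrix}-\omega gz&\omega tz&\omega t\\ t&g&0\\ tz&0&g\end{bmatrix}.
$$
Thus $\psi_2=gz$, and $\varphi_2=\zeta\varphi_1^*$ on $\bT$. Conditions (A1) and (A2) are checked directly. With $x(z)=\frac1{\sqrt2}(0,-1,z)^{\mathsf T}$ one finds
$$p_{12}=p_{21}=-2t^2x\Theta,\qquad q_{12}=q_{21}=-2t^2z .$$
Since $\Theta x=z$ and $\|x\|_{H^2}=1$, we have $\Theta_{[2]}^*z=x$, $Nx=0$ and $N_*z=0$. The range of $(q_{12})_{[2]}$ is $\bC z$. If $y\in\Ran N$, then $y\perp x$, so $\Theta_{[2]}y$ is a constant and $(p_{12})_{[2]}y\in\bC x$. Hence (A3) holds.

We obtain a circle of pairs with the same $(\bG,\Theta)$. They are mutually inequivalent, because $\operatorname{tr}F_2=-\bar\omega g$. None of them has a direct summand whose product is a backward shift: the defect space of such a summand would be $\cD_0=\bC(1,0,0)^{\mathsf T}$, which is not invariant for $F_1=\varphi_1(0)$.
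\end{example}

\section{Isometric lifts and the fundamental operators}\label{S:lifts}

\subsection{Outer extensions}
A {\em lift} of $\uT$ consists of commuting isometries $V_1,\dots,V_d$ and an isometric embedding $\Pi$ of $\cH$ in their space such that $V_j^*\Pi=\Pi T_j^*$. It is {\em minimal} if no proper closed joint invariant subspace contains $\Pi\cH$. Two lifts are {\em equivalent} if a unitary intertwines the isometries and carries one embedding to the other. It is standard that $\uT$ has a lift if and only if it has a commuting unitary dilation.

A {\em BCL system} on a Hilbert space $\cF$ is a commuting tuple of linear pencils $\Psi_1,\dots,\Psi_d$ with values in $\cB(\cF)$, unitary on $\bT$, whose product is $zI$. Then $\Psi_{j'}:=\prod_{i\ne j}\Psi_i$ equals $\zeta\Psi_j^*$ on $\bT$, so we can write $\Psi_J=E_J^*+zE_{J'}$ for $J=j,j'$. For any two pencils related in this way, multiplying out gives
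\begin{equation}\label{const}
M_{\Psi_J}^*-M_{\Psi_{J'}}M_z^*=E_J(I-M_zM_z^*).
\end{equation}
By \cite{BCL}, every tuple of commuting isometries is unitarily equivalent to one of the form $M_{\Psi_j}\oplus Y_j$ on $H^2(\cF)\oplus\cK_u$, where $\Psi$ is a BCL system and the $Y_j$ are commuting unitaries.

Call a polynomial $c$ with coefficients in $\cB(\cD_*,\cF)$ {\em outer} if $\overline{cH^2(\cD_*)}=H^2(\cE)$ for a closed subspace $\cE\subset\cF$, possibly zero.

\begin{definition}
An {\em outer extension} of $\bG$ is a BCL system $\Psi$ on a space $\cF$, together with an isometry $\Lambda\colon\cD_*\to\cF$, such that for each $j$
\begin{enumerate}
\item[(E1)] $\Lambda^*\Psi_j\Lambda=\psi_j$;
\item[(E2)] the pencil $c_j=(I-\Lambda\Lambda^*)\Psi_{j'}\Lambda$ is outer.
\end{enumerate}
It is {\em minimal} if the constants $\Lambda\cD_*$ generate $H^2(\cF)$ under $M_{\Psi_1},\dots,M_{\Psi_d}$. Two outer extensions are {\em equivalent} if a unitary $\tau\colon\cF\to\widetilde\cF$ satisfies $\tau\Psi_j=\widetilde\Psi_j\tau$ and $\tau\Lambda=\widetilde\Lambda$.
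\end{definition}

Neither $\uT$ nor $\Theta$ occurs in this definition. By contrast, equation \eqref{typeI} below plays the role of the Type I equations of \cite{BS3}.

\begin{lemma}\label{L:outer}
Let $\uT$ be a factorization of $T_\Theta$, let $\Psi$ be a BCL system on $\cF$, and let $\Lambda\colon\cD_*\to\cF$ be an isometry. Then $(\Psi,\Lambda)$ is an outer extension of $\bG$ if and only if
\begin{equation}\label{typeI}
M_{\Psi_j}^*\Lambda\cO=\Lambda\cO T_j^*,\qquad j=1,\dots,d .
\end{equation}
\end{lemma}

\begin{proof}
We first show that \eqref{typeI} implies (E1). By \eqref{typeI} and \eqref{model},
\begin{equation}\label{lift}
V_j=M_{\Psi_j}\oplus W_j\ \text{ on }H^2(\cF)\oplus\cR,\qquad \Pi h=\Lambda\cO h\oplus\rho h
\end{equation}
is a lift. With $V=V_1\cdots V_d$ and $J=j$ or $j'$, formula \eqref{const} gives
$$
T_J^*-T_{J'}T^*=\Pi^*(V_J^*-V_{J'}V^*)\Pi=D_{T^*}\Lambda^*E_J\Lambda D_{T^*}.
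$$
Hence $\Lambda^*E_J\Lambda=G_J$, which is (E1).

Now assume (E1). On $\bT$ we have $\Psi_j^*\Lambda=\Lambda\psi_j^*+\bar\zeta c_j$. For $f=\cO h$ it follows from \eqref{model} that
$$M_{\Psi_j}^*\Lambda f=\Lambda\cO T_j^*h+M_z^*(c_jf).$$
It remains to show that $c_j$ is outer if and only if $c_jf$ is constant for every $f\in\Ran\cO$.

Since $\Psi_j^*\Lambda$ is isometric, $c_j^*c_j=I-\psi_j\psi_j^*=I-\bar\zeta\psi_j\psi_{j'}$ on $\bT$. So for $f=\cO h$ and $g\in H^2(\cD_*)$,
\begin{equation}\label{orth}
\langle c_jf,zc_jg\rangle=\langle f,(z-\psi_j\psi_{j'})g\rangle=\langle\cO(T^*-T_{j'}^*T_j^*)h,g\rangle=0 .
\end{equation}
If $\overline{c_jH^2(\cD_*)}=H^2(\cE)$, this puts $c_jf$ in $H^2(\cE)\ominus zH^2(\cE)=\cE$.

Conversely, let $c_j=a+zb$ and $\cE=\overline{\Ran}\,a$, and suppose that $c_jf$ is constant for every $f=f_0+zf_1+\cdots$ in $\Ran\cO$. Then $c_jf=af_0$ and $bf_0=-af_1$. The vectors $f_0=D_{T^*}h$ are dense in $\cD_*$. So the first equation shows that $\overline{c_jH^2(\cD_*)}$ contains $\cE$, hence $H^2(\cE)$. The second shows that $\Ran b\subset\cE$, which gives the reverse inclusion.
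\end{proof}

\begin{thm}\label{T:lifts}
Let $\uT$ be a commuting contractive tuple with c.n.u.\ product. Formula \eqref{lift} gives a bijection from the equivalence classes of minimal outer extensions of $\bG$ onto the equivalence classes of minimal lifts of $\uT$. In particular, $\uT$ has a unitary dilation if and only if $\bG$ has an outer extension.
\end{thm}

\begin{proof}
We may take $T=T_\Theta$. By Lemma \ref{L:outer} every outer extension gives a lift. Since $\cK=\bigvee_{n\ge0}U^n\cH$, we have $\bigvee_{n\ge0}V^n\Pi\cH=H^2(\Lambda\cD_*)\oplus\cR$. So the lift is minimal exactly when the extension is.

Take any minimal lift, in the form $V_j=M_{\Psi_j}\oplus Y_j$ with $\Pi h=\Pi_1h\oplus\Pi_2h$. Then
$$\|(\Pi_1h)(0)\|^2=\|\Pi h\|^2-\|V^*\Pi h\|^2=\|D_{T^*}h\|^2,$$
so $\Lambda D_{T^*}h=(\Pi_1h)(0)$ defines an isometry $\Lambda$. From $M_z^*\Pi_1=\Pi_1T^*$ we get $\Pi_1=\Lambda\cO$. Thus \eqref{typeI} holds, and $(\Psi,\Lambda)$ is an outer extension. It follows also that $\|\Pi_2h\|=\|\rho h\|$. Put $Y=Y_1\cdots Y_d$. By \eqref{dense}, \eqref{model} and the relations $Y_j^*\Pi_2=\Pi_2T_j^*$, the rule $\zeta^n\rho h\mapsto Y^n\Pi_2h$ defines an isometry $\sigma\colon\cR\to\cK_u$ with $\sigma W_j^*=Y_j^*\sigma$. Hence $\sigma W_j=Y_j\sigma$, and $H^2(\cF)\oplus\sigma\cR$ is a joint invariant subspace containing $\Pi\cH$. By minimality $\sigma$ is onto, so the lift is equivalent to \eqref{lift}.

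Equivalent extensions clearly give equivalent lifts. Conversely, an equivalence between two lifts of the form \eqref{lift} maps $\ker V^*=\cF$ onto $\widetilde\cF$, and so acts on $H^2(\cF)$ as a constant unitary $\tau$. Then $\tau\Psi_j=\widetilde\Psi_j\tau$ and $\tau\Lambda\cO=\widetilde\Lambda\cO$, whence $\tau\Lambda=\widetilde\Lambda$.
\end{proof}

For an arbitrary commuting contractive tuple, the unitary part of $T$ reduces each $T_j$ to a unitary operator \cite{BS2}. Removing it affects neither $\bG$ nor the existence of a dilation. This gives the following.

\begin{corollary}\label{C:same}
If two commuting contractive $d$-tuples have unitarily equivalent fundamental operators $\bG$, then either both have a unitary dilation or neither has.
\end{corollary}

\subsection{Strict contractions}
For strict contractions the characteristic function can be discarded too.

\begin{thm}\label{T:strict}
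Two commuting $d$-tuples of operators of norm less than $1$ are unitarily equivalent if and only if their fundamental operators $\bG$ are unitarily equivalent.
\end{thm}

\begin{proof}
Only sufficiency needs proof. For such a tuple the defect operators of $T_1$, $T_{1'}$, $T$ and their adjoints are invertible. Suppose that $\|\varphi_1(\zeta)D_Th\|=\|D_Th\|$. By \eqref{halmos} there is a vector $k$ with
$$D_{T_{1'}}T_1h=D_{T_{1'}}k,\qquad \zeta D_{T_1}h=D_{T_1}T_{1'}k .$$
Then $k=T_1h$ and $\zeta h=Th$, so $h=0$. Applied to the adjoint tuple, this shows that the positive operator $I-\psi_1(\zeta)\psi_1(\zeta)^*$ is injective for every $\zeta$.

Let $\cN$ be the orthogonal complement of $(z-\psi_1\psi_{1'})H^2(\cD_*)$ in $H^2(\cD_*)$. It contains $\Ran\cO$ by \eqref{model}, as in \eqref{orth}. If $f\in\cN$ and $f(0)=0$, say $f=zg$, then
$$0=\langle f,(z-\psi_1\psi_{1'})g\rangle=\langle f,(I-\psi_1\psi_1^*)f\rangle_{L^2},$$
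so $f=0$. Since evaluation at $0$ maps $\Ran\cO$ onto $\cD_*$, we conclude that $\Ran\cO=\cN$. Finally, $\cO$ is isometric because $\|T\|<1$. So $(T_j^*)_j$ is unitarily equivalent to $(M_{\psi_j}^*|_\cN)_j$, which is defined in terms of $\bG$ alone.
\end{proof}

\section{Tuples whose product has finite defect}\label{S:finite}

We first show that finite-dimensional fundamental operators always come from matrices.

\begin{proposition}\label{P:matrix}
Let $\uT$ be a factorization of $T_\Theta$, with $n=\dim\cD_*<\infty$. There are finite-dimensional subspaces $\cH_1\subset\cH_2\subset\cdots$ of $H^2(\cD_*)$, invariant under all $M_{\psi_J}^*$, with the following properties.
\begin{enumerate}
\item $\Ran\cO$ lies in the closure of $\bigcup_k\cH_k$.
\item The compressions of $M_{\psi_1},\dots,M_{\psi_d}$ to $\cH_k$ form a commuting contractive tuple $\uT^{(k)}$, whose product satisfies $\rank(I-T^{(k)}T^{(k)*})\le n$.
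\item For large $k$, the fundamental operators $\bG^{(k)}$ of $\uT^{(k)}$ are unitarily equivalent to $\bG$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cM_0$ be the set of polynomials orthogonal to $\Ran\cO$, and let $\cM$ be its closure in $H^2(\cD_*)$. By \eqref{model}, $\cM_0$ is invariant under every $\psi_J$, including $\psi_{[d]}=z$, and it contains $q_{JL}\bC[z]^n$ for all $J,L$. Since $\Ran D_{T^*}=\cD_*$, the space $\cM$ contains no nonzero constant.

By the Smith normal form,
$$\cM_0=X\,(a_1\bC[z]\oplus\dots\oplus a_r\bC[z]\oplus0\oplus\dots\oplus0),$$
where the $a_i$ are nonzero polynomials and $X$ is a polynomial matrix with polynomial inverse. Let $b_i$ be the inner factor of $a_i$, which is a finite Blaschke product. Then $\cM=X(b_1H^2\oplus\dots\oplus b_rH^2\oplus0\oplus\dots\oplus0)$. With $\theta_k=z^kb_1\cdots b_r$, the spaces
$$
\cM_k=\cM+\theta_kH^2(\cD_*)=X\,(b_1H^2\oplus\dots\oplus b_rH^2\oplus\theta_kH^2\oplus\dots\oplus\theta_kH^2)
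$$
are closed, have finite codimension, are invariant under every $\psi_J$, and decrease to $\cM$. Put $\cH_k=\cM_k^\perp$. Then (1) holds.

Compression to $\cH_k$ is multiplicative on the algebra generated by the $M_{\psi_J}$, and it annihilates each $M_{q_{JL}}$. So $\uT^{(k)}$ is a commuting contractive tuple, and $T_J^{(k)}$ is the compression of $M_{\psi_J}$. Let $e_k\colon\cH_k\to\cD_*$ be evaluation at $0$. Formula \eqref{const}, for the pencils $\psi_J$, gives
$$T_J^{(k)*}-T_{J'}^{(k)}T^{(k)*}=e_k^*G_Je_k .$$
For $J=\emptyset$ this reads $D_{T^{(k)*}}^2=e_k^*e_k$, which proves (2). The spaces $\ker e_k^*=\cM_k\cap\cD_*$ are finite-dimensional and decrease to $\{0\}$, so $e_k$ is onto for large $k$. For such $k$, the map $D_{T^{(k)*}}f\mapsto e_kf$ is the unitary required in (3).
\end{proof}

\begin{lemma}\label{L:matrix}
Let $\uT$ be an irreducible commuting contractive tuple on a finite-dimensional space $\cH$, with $n=\rank(I-TT^*)\le3$. Then either $\uT$ has a unitary dilation, or $\dim\cH=n=3$.
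\end{lemma}

\begin{proof}
We use two observations about a contraction $X$ that commutes with every $T_j$.

(i) {\em Either $X$ is a unimodular scalar or its spectral radius is less than $1$.} Indeed, the eigenspace of a unimodular eigenvalue reduces $X$. The orthogonal projection onto it is therefore a polynomial in $X$, and so reduces $\uT$.

(ii) {\em If $X$ has spectral radius less than $1$ and $\rank(I-XX^*)=1$, then $\uT$ has a unitary dilation.} Here $X$ is unitarily equivalent to the compression of the shift to $H^2\ominus\theta H^2$ for an inner function $\theta$. By Sarason's theorem \cite{Sarason}, $T_j=f_j(X)$ with $\|f_j\|_\infty\le1$. So $\uT$ dilates to the commuting normal contractions $M_{f_j}$ on $L^2$. These doubly commute, and hence have a unitary dilation \cite[Section I.9]{NF}.

Entries of $\uT$ that are unimodular scalars may be deleted. By (i) and And\^o's theorem, we may then assume that $d\ge3$ and that every $T_j$ has spectral radius less than $1$. Put $S_k=T_1\cdots T_k$ and $\cE_k=\Ran(I-S_kS_k^*)$. These spaces increase with $k$, and $\dim\cE_d=n$. The identity
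$$I-S_kS_k^*=(I-T_kT_k^*)+T_k(I-S_{k-1}S_{k-1}^*)T_k^*$$
shows that $\cE_k=\Ran(I-T_kT_k^*)+T_k\cE_{k-1}$. If $\cE_k=\cE_{k-1}$, this space is thus invariant for $T_k$ and contains $\Ran(I-T_kT_k^*)$. It then equals $\cH$, because $I=\sum_{m\ge0}T_k^m(I-T_kT_k^*)T_k^{*m}$.

If $\dim\cE_1=1$, apply (ii) with $X=T_1$. Otherwise
$$2\le\dim\cE_1\le\dim\cE_2\le\dim\cE_3\le3 .$$
Two consecutive spaces agree, and so $\dim\cH=n\in\{2,3\}$. The case of dimension $2$ is Drury's theorem \cite{Drury}, and it also follows from (ii). To see this, choose a nonscalar $T_j$ with eigenvalue $\lambda$, and put $X=(T_j-\lambda)/\|T_j-\lambda\|$. Its singular values are $1$ and $0$, and its spectral radius is less than $1$ by (i).
\end{proof}

For the second part of the next theorem we use Knese's theorem \cite{Knese}, which rests on \cite{Kos}: {\em for every $d$, commuting contractive $3\times3$ matrices satisfy $\|p(T_1,\dots,T_d)\|\le\sup_{\bD^d}|p|$ for all polynomials $p$.}

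\begin{thm}
Let $T_1,\dots,T_d$ be commuting contractions on a Hilbert space, with product $T$. Let $n$ be the smaller of the ranks of $I-TT^*$ and $I-T^*T$.
\begin{enumerate}
\item If $n\le2$, then $\uT$ has a commuting unitary dilation.
\item If $n\le3$, then $\|p(\uT)\|\le\sup_{\bD^d}|p|$ for every polynomial $p$.
\end{enumerate}
Neither bound on $n$ can be raised.
\end{thm}

\begin{proof}
After passing to adjoints if necessary and removing the unitary part, we may assume that $T=T_\Theta$ and $\dim\cD_*=n$. Each tuple $\uT^{(k)}$ of Proposition \ref{P:matrix} is a direct sum of irreducible tuples whose products have defect rank at most $n$.

If $n\le2$, then every $\uT^{(k)}$ has a unitary dilation by Lemma \ref{L:matrix}. So does $\uT$, by Proposition \ref{P:matrix}(3) and Corollary \ref{C:same}.

If $n\le3$, then every $\uT^{(k)}$ satisfies von Neumann's inequality, by Lemma \ref{L:matrix} and Knese's theorem. By \eqref{model} and Proposition \ref{P:matrix}(1), the tuple $(T_j^*)_j$ is the restriction of $\big(M_{\psi_j}^*|_{\bigvee_k\cH_k}\oplus W_j^*\big)_j$ to a joint invariant subspace. Hence
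$$\|p(\uT)\|\le\max\Big\{\sup_k\|p(\uT^{(k)})\|,\ \|p(\bW)\|\Big\}\le\sup_{\bD^d}|p| .$$

Finally, there are four commuting $3\times3$ contractions with no unitary dilation \cite{CD}, and three commuting $4\times4$ contractions that violate von Neumann's inequality \cite{Holbrook}.
\end{proof}

\end{document}
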